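# Short proofs of Foissy's theorems on plane posets, heap-ordered forests and permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foissy proved that special plane posets and heap-ordered forests span two isometric copies of the Hopf algebra FQSym, related by two rewriting rules. He also determined the fields over which plane posets and special plane posets give isometric Hopf algebras. We give short proofs of both theorems. The first rests on one product identity, and the second on one observation about triangular pairings. The same two tools give a cancellation-free formula for the rewriting map and prove Foissy's conjecture on orthonormal bases for special plane forests.

## 1. Statements

Let $K$ be a field and $[n]=\{1,\dots,n\}$.

A *double poset* is a finite set with two partial orders $<_1,<_2$, taken up to isomorphism. The product $PQ$ is the disjoint union, with the added relations $p<_2q$ for $p\in P$, $q\in Q$. The coproduct is $\Delta P=\sum (P\setminus I)\otimes I$, summed over the upper sets $I$ of $<_1$. The pairing $\langle P,Q\rangle$ counts *pictures*, that is, bijections $\sigma:P\to Q$ such that
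$$i<_1j\Rightarrow\sigma i<_2\sigma j,\qquad \sigma i<_1\sigma j\Rightarrow i<_2j .$$

We use four families.

* **SP**, the *special posets*: $<_2$ is total. We identify $(P,<_2)$ with $([n],<)$. Hasse diagrams always refer to $<_1$, with edges directed upwards.
* **HOF**, the *heap-ordered forests*: special posets in which $<_1$ is contained in $<$, and the elements below any element form a chain for $<_1$.
* **PP**, the *plane posets* $(P,<_h,<_r)$: any two distinct elements are comparable in exactly one of the two orders.
* **SPP**, the *special plane posets* $(P,<_h,<_h\cup<_r)$ with $P$ plane. The union is a total order by Lemma 1 below.

Each family $X$ is closed under products and restrictions, so it spans a Hopf subalgebra $\mathcal H_X$. The natural bijection identifies $\mathcal H_{PP}$ and $\mathcal H_{SPP}$ as Hopf algebras, but does not preserve the pairing.

The Hopf algebra FQSym has as basis the permutations, written as words. Its product is the shifted shuffle, and its coproduct is deconcatenation followed by standardization. Its pairing is $\langle v,w\rangle=1$ if $v=w^{-1}$, and $0$ otherwise. For a special poset $P$, let $L(P)\subseteq S_n$ be the set of words in which $i$ precedes $j$ whenever $i<_1j$, and put
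$$\Theta(P)=\sum_{w\in L(P)}w .$$

We take this setting, as Foissy does, from Malvenuto and Reutenauer [MR]:

> Double posets span a graded connected Hopf algebra. The pairing is symmetric and is a Hopf pairing: $\langle xy,z\rangle=\langle x\otimes y,\Delta z\rangle$. The map $\Theta:\mathcal H_{SP}\to\mathrm{FQSym}$ is a graded Hopf morphism that preserves the pairings.

Write $ij$ for an edge $i\to j$, and $[E]$ for the special poset generated by an acyclic edge set $E$ on $[n]$. Foissy's rewriting rules are
$$[E,ji]\longrightarrow[E]-[E,ij]\qquad(i<j),\tag{R1}$$
$$[E,ik,jk]\longrightarrow[E,ik]-[E,ik,ij]+[E,ij,jk]\qquad(i<j<k).\tag{R2}$$
On the left, the displayed edges are Hasse edges and $E$ is the rest of the Hasse diagram.

**Theorem A** ([F, Corollaries 4.5, 4.6, 4.9 and Theorem 4.8]).

1. *The map $\Theta$ restricts to isometric isomorphisms of graded Hopf algebras $\mathcal H_{SPP}\to\mathrm{FQSym}$ and $\mathcal H_{HOF}\to\mathrm{FQSym}$. In particular, the pairing is nondegenerate on both.*
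2. *Starting from a special poset $P$, the rules terminate in whatever order they are applied. The result $\Upsilon(P)$ lies in $\mathcal H_{HOF}$ and is independent of the choices made.*
3. *The map $\Upsilon:\mathcal H_{SP}\to\mathcal H_{HOF}$ is a graded Hopf morphism that preserves the pairings and satisfies $\Theta\Upsilon=\Theta$. It is the identity on $\mathcal H_{HOF}$ and restricts to an isomorphism $\mathcal H_{SPP}\to\mathcal H_{HOF}$.*

**Theorem B** ([F, Theorem 7.5]). *There is an isometric isomorphism of graded Hopf algebras $\mathcal H_{PP}\to\mathcal H_{SPP}$ if and only if*
$$\operatorname{char}K\ne2\quad\text{and}\quad -1\text{ is a square in }K.\tag{$\star$}$$

Beyond the setting above, we quote only Witt's extension theorem, which [F] also uses, and only for Theorem B. We use no lemma of [F]. Its duplicial and dendriform structures are neither needed nor discussed.

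## 2. Previous proofs and what is new

**Plane posets.** Foissy constructs the bijection with permutations recursively, then identifies $L(P)$ with a weak order interval by two inductions with case analysis. Both facts are classical for two-dimensional posets (Dushnik–Miller [DM], Björner–Wachs [BW]). Lemma 1 keeps only the part of the classical argument that is needed. I claim no novelty for it.

**Forests.** Foissy and Unterberger [FU, Proposition 7] prove the forest isomorphism by constructing, for each permutation, a forest having it as lexicographically greatest linear extension. Foissy [F] derives it from the rewriting rules. It is also the braid arrangement case of the Varchenko–Gelfand basis of Heaviside monomials [VG].

We instead read it off from identity (2), with no leading terms, rewriting or arrangement theory. That identity is the pointwise form of Unterberger's splitting of iterated integrals [U, Lemma 1.5]. In [FU] the splitting serves to compute an inverse already known to exist. Here it is the whole proof.

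**Rewriting.** In [F] the reduction to forests is stated to be clear. We give a weight that proves termination in every order.

**The isometry.** We keep Foissy's plan: compare the forms degree by degree, then apply Witt's theorem. Both steps become simpler.

* He reduces the Gram matrices by an induction on dimension followed by a block matrix computation. We observe that at least half of the given basis is already orthogonal, which removes both (Lemma 3).
* His lifting argument [F, Proposition 7.1] uses two nested inductions and carries four conditions. Ours is a single induction with one condition (Lemma 4).

The count of comparable pairs in Section 4 is known; see [F1, Lemma 35] and [FMP, Lemma 23]. We include its proof.

**Further results.** Section 5 is not needed for Theorems A and B. It computes every coefficient of $\Upsilon$, and proves the conjecture stated after [F, Theorem 7.5]. To my knowledge neither has appeared before.

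## 3. Proof of Theorem A

Regard $\mathrm{FQSym}_n$ as the space of functions $S_n\to K$, so that a word $w$ becomes its indicator function $\delta_w$. Products of functions in this section are *pointwise*. Let $x_{ij}(v)$ be $1$ if $i$ precedes $j$ in $v$, and $0$ otherwise. By definition,
$$\Theta([E])=\prod_{ij\in E}x_{ij}.\tag{1}$$

**Lemma 1.** *In a plane poset, $<_h\cup<_r$ is a total order. The functions $\Theta(P)$, for $P\in SPP$ of size $n$, form a basis of $\mathrm{FQSym}_n$.*

*Proof.* The relation $<_h\cup<_r$ orients each pair exactly once. It has no directed triangle: two consecutive edges would belong to the same order, and transitivity would contradict the third edge. Hence it is a total order. For the same reason, so is $<_h\cup>_r$.

Label the elements $1,\dots,n$ by the first total order, and list them in the second to get a word $w$. For $i<j$, we have $i<_hj$ if $i$ precedes $j$ in $w$, and $i<_rj$ otherwise. Conversely, this rule turns any $w\in S_n$ into a plane poset with word $w$. So the special plane posets of size $n$ are the $n!$ distinct orders
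$$P_w=\{(i,j): i<j,\ i\text{ precedes }j\text{ in }w\}.$$
Now $v\in L(P_w)$ says exactly that $P_w\subseteq P_v$. Thus $\Theta(P_w)=\sum_{P_v\supseteq P_w}\delta_v$, which is a unitriangular change of basis. ∎

**Lemma 2.** *The functions $\Theta(F)$, for $F\in HOF$ of size $n$, form a basis of $\mathrm{FQSym}_n$.*

*Proof.* Put a letter $0$ before every word and a letter $\infty$ after it, so that $x_{0k}=1$ and $x_{\infty k}=0$. A heap-ordered forest is a choice of parent $f(k)\in\{0,\dots,k-1\}$ for each $k\in[n]$, where $f(k)=0$ means that $k$ is a root. So there are $n!$ forests, and their images under $\Theta$ are the monomials $\prod_kx_{f(k),k}$.

Fix $w\in S_n$. Erase from $w$ the letters $k+1,\dots,n$, and let $\lambda_k$ and $\rho_k$ be the left and right neighbours of $k$ in what remains (possibly $0$ and $\infty$). Then
$$\boxed{\ \delta_w=\prod_{k=1}^n\bigl(x_{\lambda_k,k}-x_{\rho_k,k}\bigr).\ }\tag{2}$$

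Indeed, every factor equals $1$ at $w$. If $v\ne w$, take the least $k$ such that $v$ and $w$ order $1,\dots,k$ differently. In $v$ the letter $k$ does not lie between $\lambda_k$ and $\rho_k$, so the $k$th factor vanishes.

Expanding (2) writes $\delta_w$ as a signed sum of forest monomials. These $n!$ monomials therefore span a space of dimension $n!$, and so form a basis. ∎

For example, $\delta_{213}=(1-x_{12})x_{13}=\Theta([13])-\Theta([12,13])$.

*Proof of Theorem A.* Part 1 follows from Lemmas 1 and 2. The map $(\Theta|_{\mathcal H_{HOF}})^{-1}\circ\Theta$ then has all the properties in part 3. It remains to show that the rules compute this map.

*The rules are well defined.* A cycle on a right-hand side would use the new edge $ij$, together with a path from $j$ to $i$. That path is impossible, because $ji$ is a Hasse edge in (R1), and $ik,jk$ are Hasse edges in (R2).

*They preserve $\Theta$.* By (1), this amounts to
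$$x_{ji}=1-x_{ij},\qquad x_{ik}x_{jk}=(1-x_{ij})x_{ik}+x_{ij}x_{jk}.$$
The second identity says that $k$ follows both $i$ and $j$ exactly when the three letters occur in the order $jik$ or $ijk$.

*They terminate.* Give an edge $a\to b$ the weight $2a+b$, and give a poset the total weight of its Hasse edges. Each term on the right of a rule arises by deleting an edge, or by replacing one of $ji$, $jk$, $ik$ with the lighter edge $ij$. Discarding redundant edges can only lower the weight further. So each step replaces a poset by at most three posets of smaller weight, and the process stops.

Finally, no rule applies to a poset exactly when all its Hasse edges increase and no vertex has two incoming edges. Such a poset is a heap-ordered forest. So any final result lies in $\mathcal H_{HOF}$ and has image $\Theta(P)$. By Lemma 2 it equals $(\Theta|_{\mathcal H_{HOF}})^{-1}\Theta(P)$. ∎

## 4. Proof of Theorem B

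**Lemma 3.** *Let $V$ carry a symmetric bilinear form. Suppose $V$ has a basis $(e_s)$, indexed by a finite totally ordered set with an involution $s\mapsto s^*$, such that*
$$\langle e_s,e_{s^*}\rangle=1,\qquad\langle e_s,e_t\rangle=0\quad\text{for }t>s^*.\tag{3}$$
*Then the form is nondegenerate. If $(\star)$ holds, $V$ has an orthonormal basis.*

*Proof.* The matrix $(\langle e_{s^*},e_t\rangle)$ is unitriangular, so the form is nondegenerate.

The vectors $e_s$ with $s\ge s^*$ are pairwise orthogonal, because $t>s\ge s^*$ implies $t>s^*$. Those with $s=s^*$ have square $1$. Those with $s>s^*$ have square $0$; call them $u_1,\dots,u_m$.

The orthogonal complement $W$ of the vectors $e_s$ with $s=s^*$ is nondegenerate, has dimension $2m$, and contains the $u_a$. Choose $v_1,\dots,v_m\in W$ with $\langle u_a,v_b\rangle=\delta_{ab}$. After subtracting $\frac12\sum_b\langle v_a,v_b\rangle u_b$ from each $v_a$, we also have $\langle v_a,v_b\rangle=0$ for all $a,b$. The $2m$ vectors
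$$u_a+\tfrac12v_a,\qquad\sqrt{-1}\,\bigl(u_a-\tfrac12v_a\bigr)$$
are then an orthonormal basis of $W$. ∎

We use Witt's theorem in the following form [Se, Chapter IV, Theorem 3].

> Let $V,V'$ be isometric, finite-dimensional, nondegenerate symmetric bilinear spaces in characteristic not $2$. Every injective form-preserving linear map from a subspace of $V$ into $V'$ extends to an isometry $V\to V'$.

The subspace is allowed to be degenerate.

**Lemma 4.** *Let $\operatorname{char}K\neq2$. Let $H$ be a graded connected Hopf algebra with finite-dimensional components, free as an algebra on homogeneous generators. Let $\langle\,,\rangle$ and $\langle\,,\rangle'$ be homogeneous, symmetric, nondegenerate Hopf pairings on $H$ that are isometric in each degree. Then some graded Hopf automorphism $\varphi$ satisfies $\langle\varphi x,\varphi y\rangle'=\langle x,y\rangle$.*

*Proof.* We define an algebra map $\varphi$ on the generators in order of degree, starting from $\varphi(1)=1$. Suppose it is defined on the subalgebra $A$ generated by $H_{<n}$, and is an isometry in each degree below $n$.

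Then $\varphi(H_{<n})=H_{<n}$, so $\varphi(A)=A$, and $\varphi$ is bijective on $A_n$. Since the coproduct is adjoint to the product for both pairings, $\varphi$ commutes with $\Delta$ on $H_{<n}$. By multiplicativity it does so on all of $A$.

The space $A_n$ is spanned by products $xy$ of homogeneous elements of degrees below $n$. For $z\in A_n$,
$$\langle\varphi(xy),\varphi z\rangle'=\langle\varphi x\otimes\varphi y,(\varphi\otimes\varphi)\Delta z\rangle'=\langle x\otimes y,\Delta z\rangle=\langle xy,z\rangle .$$
The middle equality involves only the degrees of $x$ and $y$.

By Witt's theorem, $\varphi|_{A_n}$ extends to an isometry between the two forms on $H_n$. The generators of degree $n$ span a complement of $A_n$, and we define $\varphi$ on them by this extension. This completes the induction. The resulting $\varphi$ is multiplicative and isometric, hence also comultiplicative. ∎

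*Proof of Theorem B.* **Necessity.** In degree $2$, in the basis (chain, antichain), the Gram matrices of $\mathcal H_{PP}$ and $\mathcal H_{SPP}$ are
$$\begin{pmatrix}0&1\\1&2\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}1&1\\1&2\end{pmatrix}.$$
Their determinants are $-1$ and $1$, so an isometry forces $-1$ to be a square. In characteristic $2$ the first form is alternating and the second is not.

**Sufficiency.** View $\mathcal H_{PP}$ and $\mathcal H_{SPP}$ as one Hopf algebra with two pairings. It is free as an algebra. Indeed, a special plane poset on $[n]$ factors uniquely into indecomposables, by cutting at every $k$ for which no $<_h$-relation joins $[k]$ to its complement. By Lemmas 3 and 4, it suffices to verify (3) for both pairings in each degree $n$.

For $\mathcal H_{SPP}$, Theorem A lets us work in FQSym. There the permutations satisfy (3), with $w^*=w^{-1}$ and any total order.

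For $\mathcal H_{PP}$, let $P^*$ be $P$ with its two orders exchanged. Let $h(P)$ be the number of pairs $i<_hj$, so that $h(P)+h(P^*)=\binom n2$. Order the plane posets of size $n$ by increasing $h$, breaking ties arbitrarily.

A picture $\sigma:P\to Q$ injects the $h$-pairs of $P$ into the $r$-pairs of $Q$. Its inverse injects the $h$-pairs of $Q$ into the $r$-pairs of $P$. Hence $h(Q)\le h(P^*)$. If $Q\ge P^*$, equality must hold. Both injections are then bijections, so $\sigma$ is an isomorphism $P^*\to Q$.

Thus $\langle P,Q\rangle=0$ for $Q>P^*$. For $Q=P^*$ the identity is a picture. It is the only one, since an automorphism preserves the total order of Lemma 1. This proves (3). ∎

## 5. Two further consequences

### 5.1. The coefficients of $\Upsilon$

Let $P$ be a special poset on $[n]$, and adjoin $0$ to it as a least element. Let $F$ be a heap-ordered forest with parent function $f$. View $F$ as a tree on $\{0,\dots,n\}$, and give the edge $\{f(k),k\}$ the label $k$. After deleting the edges labelled $1,\dots,k$, let $X_k$ be the component of $f(k)$ and $Y_k$ the component of $k$.

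Put $\chi(X,Y)=1$ if some element of $X$ lies below some element of $Y$ in $P$, and $\chi(X,Y)=0$ otherwise.

**Proposition 5.** *The coefficient of $F$ in $\Upsilon(P)$ is*
$$\prod_{k=1}^n\bigl(\chi(X_k,Y_k)-\chi(Y_k,X_k)\bigr)\in\{0,1,-1\}.$$

This product is analogous to Sinha's pairing between graphs and trees [Si].

*Proof.* Start with the word $0$. For $k=1,\dots,n$, insert $k$ either immediately after $f(k)$, with sign $+$, or immediately before $f(k)$, with sign $-$. Summing (2) over $L(P)$ shows that the required coefficient is the signed number of resulting words that are linear extensions of $P\cup\{0\}$.

Every letter inserted after step $k$ is placed next to its parent. So $X_k$ and $Y_k$ occupy contiguous blocks of the final word, and $X_k$ comes first exactly when the $k$th sign is $+$. Moreover, any two letters are split between $X_k$ and $Y_k$ for exactly one $k$, namely the least label on the path joining them.

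Being a linear extension is therefore a separate condition on each sign. The $k$th sign may be $+$ exactly when $\chi(Y_k,X_k)=0$, and may be $-$ exactly when $\chi(X_k,Y_k)=0$. The signed count factors as stated. ∎

### 5.2. Special plane forests

Let $SPF=SPP\cap HOF$. Its elements are the plane rooted forests labelled in preorder. Foissy proves with bidendriform bialgebras that the pairing on $\mathcal H_{SPF}$ is nondegenerate [F, Corollary 6.6]. He conjectures that it has an orthonormal basis under $(\star)$.

**Proposition 6.** *The pairing on $\mathcal H_{SPF}$ is nondegenerate over every field. Under $(\star)$, each homogeneous component has an orthonormal basis.*

*Proof.* We apply Lemma 3 to the Loday–Ronco basis. The triangularity required is essentially that of Hivert, Novelli and Thibon [HNT, Theorem 41]. We prove it directly.

Let $B^+(F)$ be the forest $F$ with a common root added. For a word $\tau$ of $n$ distinct integers, define an order on $[n]$ by
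$$C(\tau)=\{(i,j):i<j,\ \tau_i=\min(\tau_i,\dots,\tau_j)\}.$$
If $\tau=\alpha m\beta$ with $m$ its least letter, then $C(\tau)=C(\alpha)B^+(C(\beta))$. Hence $C(\tau)\in SPF$. Put
$$e_F=\sum_{\tau\in S_n,\ C(\tau)=F}\tau^{-1}.$$

In a special plane forest, a vertex $i$ and its descendants form an interval starting at $i$. So $\tau^{-1}\in L(F)$ if and only if $F\subseteq C(\tau)$, which gives $\Theta(F)=\sum_{G\supseteq F}e_G$. By Lemma 1, the $e_F$ therefore form a basis of $\Theta(\mathcal H_{SPF})\cong\mathcal H_{SPF}$. Their pairings are
$$\langle e_F,e_G\rangle=\#\{\tau: C(\tau)=F,\ C(\tau^{-1})=G\}.$$

Write nonempty forests of equal size as $F=F_2B^+(F_1)$ and $G=B^+(G_1)G_2$. Suppose $\tau=\alpha1\beta$ is counted above. Then $|\beta|=|F_1|$, and the letters $2,\dots,|G_1|+1$ all lie in $\beta$. Hence
$$\langle e_F,e_G\rangle=0\qquad\text{if }|G_1|>|F_1|.\tag{4}$$

If $|G_1|=|F_1|$, then $\beta$ consists of exactly those letters. Every $\tau$ of this form satisfies $C(\tau^{-1})=B^+(C(\bar\beta^{-1}))\,C(\bar\alpha^{-1})$, where bars denote standardization. The conditions on $\bar\alpha$ and $\bar\beta$ are independent, so
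$$\langle e_F,e_G\rangle=\langle e_{F_1},e_{G_1}\rangle\langle e_{F_2},e_{G_2}\rangle\qquad\text{if }|G_1|=|F_1|.\tag{5}$$

Let $F^*$ be the mirror image of $F$, so that $F^*=B^+(F_1^*)F_2^*$. Order the forests $G$ of each size recursively, by comparing the triples $(|G_1|,G_1,G_2)$ lexicographically. Then (4) and (5) give (3) by induction on the size, and Lemma 3 applies. ∎

## References

[BW] A. Björner and M. Wachs, *Permutation statistics and linear extensions of posets*, J. Combin. Theory Ser. A 58 (1991), 85–114.

[DM] B. Dushnik and E. W. Miller, *Partially ordered sets*, Amer. J. Math. 63 (1941), 600–610.

[F] L. Foissy, *Plane posets, special posets, and permutations*, arXiv:1109.1101. Numbering follows the revised version, with the corrected Section 7.

[F1] L. Foissy, *Algebraic structures on double and plane posets*, arXiv:1101.5231.

[FMP] L. Foissy, C. Malvenuto and F. Patras, *A theory of pictures for quasi-posets*, arXiv:1612.00303.

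[FU] L. Foissy and J. Unterberger, *Ordered forests, permutations and iterated integrals*, arXiv:1004.5208.

[HNT] F. Hivert, J.-C. Novelli and J.-Y. Thibon, *The algebra of binary search trees*, arXiv:math/0401089.

[MR] C. Malvenuto and C. Reutenauer, *A self-dual Hopf algebra on double partially ordered sets*, arXiv:0905.3508.

[Se] J.-P. Serre, *A Course in Arithmetic*, Springer, 1973.

[Si] D. Sinha, *A pairing between graphs and trees*, arXiv:math/0502547.

[U] J. Unterberger, *Hölder-continuous rough paths by Fourier normal ordering*, arXiv:0903.2716.

[VG] A. N. Varchenko and I. M. Gelfand, *Heaviside functions of a configuration of hyperplanes*, Funct. Anal. Appl. 21 (1987), 255–270.
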